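\documentclass[12pt]{amsart}
\usepackage{amscd,amssymb,amsthm,amsmath}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}

\numberwithin{equation}{section}

\title{Big divisors and cycles on nodal hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{Varieties are irreducible and defined over an algebraically closed field $\Bbbk$. Cohomology has coefficients in $\Lambda=\mathbb{Q}_{\ell}$, where $\ell\ne\mathrm{char}\,\Bbbk$, or in $\Lambda=\mathbb{Q}$ if $\Bbbk=\mathbb{C}$. Tate twists are written only where they matter. The Hodge conjecture is meant with rational coefficients.}

\begin{document}

\begin{abstract}
We prove a Lefschetz theorem for smooth big divisors: below the
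middle degree, the cohomology of the divisor comes from the
ambient variety up to classes supported on the augmented base
locus. We deduce the Hodge conjecture for the resolution of every
nodal hypersurface of degree $d$ in $\mathbb{P}^{6}$ with fewer
than $d^{6}/64$ nodes, the Tate conjecture for the resolution of
every nodal hypersurface in $\mathbb{P}^{4}$ with fewer than
$d^{4}/16$ nodes, and similar results in all odd dimensions.
\end{abstract}

\maketitle

\section{Introduction.}
\label{section:intro}

Let $Y$ be a smooth projective variety of dimension $n\geqslant
2$, and let $D\subset Y$ be a smooth prime divisor. Recall that
$D$ is big if $D\sim_{\mathbb{Q}}A+F$ for an ample
$\mathbb{Q}$-divisor $A$ and an effective $\mathbb{Q}$-divisor
$F$. The augmented base locus $\mathbf{B}_{+}(D)$ is the
intersection of the supports of all such $F$ (see \cite{ELMNP}).
We say that a cohomology class is supported on a closed subset if
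it vanishes on the complement.

Our main result, proved in Section~\ref{section:main}, is the
following.

\begin{theorem}
\label{theorem:main} Suppose that $D$ is big, and put
$B=\mathbf{B}_{+}(D)$. Then $D\not\subseteq B$, and the following
assertions hold:
\begin{itemize}
\item for $i\leqslant n-2$, every class in $H^{i}(D)$ is the sum
of a class restricted from $Y$ and a class supported on $D\cap B$;
\item for $i\leqslant n-1$, every class in $H^{i}(Y)$ that
vanishes on $D$ is supported on $B$.
\end{itemize}
\end{theorem}

If $D$ is ample, then $B=\varnothing$, and this is the Lefschetz
hyperplane theorem. We do not assume that $D$ is nef, or that it
moves in a linear system.

Over $\mathbb{C}$, the results of Ottem \cite{Ot12} and K\"uronya
\cite{Ku13} give $H^{i}(Y)\cong H^{i}(D)$ for $i<n-1-\dim B$. This
range excludes $i=n-2$ as soon as $B$ contains a curve. Ravindra
and Srinivas \cite{RaSr06} treat divisor classes on general
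members of big base point free linear systems. Voisin \cite{Vo10}
and Fu \cite{Fu12} use bigness to find supports of cohomology
classes. In particular, Fu shows that the kernel of the cup
product with a big class, taken between complementary degrees, is
supported on a divisor, assuming the Lefschetz standard
conjecture. Theorem~\ref{theorem:main} is unconditional, and so it
produces algebraic cycles.

\begin{corollary}
\label{corollary:cycles} Suppose that $D$ is big.
\begin{itemize}
\item If $\Bbbk=\mathbb{C}$, $n=6$, and all Hodge classes in
$H^{4}(Y)$ are algebraic, then the Hodge conjecture holds for $D$.
\item If $n=4$ and $H^{2}(Y)$ is spanned by divisor classes, then
the even cohomology of $D$ is spanned by algebraic classes.
\end{itemize}
\end{corollary}

\begin{proof}
By Theorem~\ref{theorem:main}, the set $D\cap B$ lies in a finite
union of prime divisors $Z_{a}\subset D$. In the first case, let
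$\widetilde{Z}_{a}$ be resolutions of these divisors. Classes
supported on $\bigcup Z_{a}$ are sums of Gysin images from the
$\widetilde{Z}_{a}$ by \cite[8.2.8]{De74}. So
Theorem~\ref{theorem:main} gives a surjection of polarizable Hodge
structures
$$
H^{4}(Y)\oplus\bigoplus_{a}H^{2}\big(\widetilde{Z}_{a}\big)(-1)\longrightarrow H^{4}(D).
$$
Hodge classes lift along it by semisimplicity. Hence those in
$H^{4}(D)$ are algebraic by the Lefschetz theorem on
$(1,1)$-classes, and so are those in $H^{2}(D)$. In the second
case, a class in $H^{2}(D)$ supported on $\bigcup Z_{a}$ is a
linear combination of the classes $[Z_{a}]$. In both cases the
hard Lefschetz theorem takes care of the degrees above the middle.
\end{proof}

The applications we have in mind concern singular hypersurfaces.

\begin{definition}
\label{definition:ordinary} A singular point of a divisor in a
smooth variety is ordinary if its projectivized tangent cone is
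smooth. A node is an ordinary point of multiplicity $2$.
\end{definition}

Let $M\subseteq\mathbb{P}^{N}$ be a smooth complete intersection
of dimension $n\geqslant 4$, the main case being
$M=\mathbb{P}^{n}$. Let $X\subset M$ be cut out by a hypersurface
of degree $d$, and suppose that all singular points of $X$ are
ordinary. Put $\Sigma=\mathrm{Sing}(X)$, and let $m_{P}$ be the
multiplicity of $X$ at $P\in\Sigma$. Let
$\pi\colon\widetilde{M}\to M$ be the blow up of $\Sigma$. The
proper transform $\widetilde{X}$ of $X$ is a smooth prime divisor
in $\widetilde{M}$.

Suppose for a moment that $\Bbbk=\mathbb{C}$, $M=\mathbb{P}^{2s}$,
and $X$ is nodal. Then $H^{2s-2}(\widetilde{X})$ consists of Hodge
classes, and its quotient by $H^{2s-2}(\widetilde{M})$ has
dimension
$$
h^{1}\big(\mathcal{I}_{\Sigma}\otimes\mathcal{O}_{\mathbb{P}^{2s}}(sd-2s-1)\big)
$$
(see \cite{Sch85}, \cite{Di90}). For $s=2$ these are divisor
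classes, which is why factoriality of $X$ can be read off from the
linear conditions imposed by its nodes. Cheltsov used this to
prove that $X$ is factorial if $|\Sigma|\leqslant 2(d-1)^{2}/3$ in
\cite{Ch09}, and if $|\Sigma|<(d-1)^{2}$ in \cite{Ch10}.
Kloosterman \cite{Kl22} described the first non-factorial cases.

For $s\geqslant 3$ the underlying question is open: do dependent
nodes always come from algebraic cycles on $X$? It was studied by
Schoen \cite{Sch85}, and Thomas \cite{Th05} calls the construction
of such cycles on nodal divisors a hard unsolved problem. In
positive characteristic there is no theorem on $(1,1)$-classes,
and algebraicity is in question already for threefolds.

\begin{theorem}
\label{theorem:fivefold} Suppose that $\Bbbk=\mathbb{C}$, $n=6$
and $\sum m_{P}^{6}<d^{6}\deg M$. Then the Hodge conjecture holds
for $\widetilde{X}$. In particular, it holds for the blow up of
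the nodes of every nodal hypersurface of degree $d$ in
$\mathbb{P}^{6}$ with fewer than $d^{6}/64$ nodes.
\end{theorem}

\begin{proof}
In any dimension, counting the conditions imposed by the points of
$\Sigma$ gives
$$
h^{0}\big(\widetilde{M},\mathcal{O}(k\widetilde{X})\big)\geqslant\Big(d^{n}\deg M-\sum_{P\in\Sigma}m_{P}^{n}\Big)\frac{k^{n}}{n!}+O\big(k^{n-1}\big).
$$
So $\widetilde{X}$ is big by Kodaira's lemma. Below degree $n$,
the cohomology of $\widetilde{M}$ is spanned by powers of the
hyperplane class and of the exceptional divisors. Now apply
Corollary~\ref{corollary:cycles}.
\end{proof}

The same argument for $n=4$ gives the next theorem, in which the
characteristic is arbitrary.

\begin{theorem}
\label{theorem:threefold} Suppose that $n=4$ and $\sum
m_{P}^{4}<d^{4}\deg M$. Then the even cohomology of
$\widetilde{X}$ is spanned by algebraic classes. In particular,
this holds for every nodal hypersurface of degree $d$ in
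$\mathbb{P}^{4}$ with fewer than $d^{4}/16$ nodes.
\end{theorem}

By averaging cycles over a finite Galois group, this conclusion
implies the Tate conjecture for every model of $\widetilde{X}$
over a finitely generated field.

A nodal hypersurface of degree $d$ in $\mathbb{P}^{n}$ has
$O(d^{n})$ nodes, so these bounds have the largest possible order
of growth. Classes that do not come from $\widetilde{M}$ occur
right up to the bound.

\begin{example}
\label{example:defect} Let $X\subset\mathbb{P}^{6}_{\mathbb{C}}$
be given by $g_{1}h_{1}+g_{2}h_{2}+g_{3}h_{3}=0$, where $g_{i}$
and $h_{i}$ are general forms of positive degrees $a_{i}$ and
$d-a_{i}$. Then $X$ has $\prod a_{i}(d-a_{i})$ nodes, which is
fewer than $d^{6}/64$ unless $a_{1}=a_{2}=a_{3}=d/2$. The proper
transform of the threefold $g_{1}=g_{2}=g_{3}=0$ meets each
exceptional quadric in a plane. So its class is not restricted
from $\widetilde{M}$.
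\end{example}

The next example shows that bigness cannot be weakened in
Theorem~\ref{theorem:main}, and explains the inequality in
Theorem~\ref{theorem:fivefold}.

\begin{example}
\label{example:sharp} Let $S\subset\mathbb{P}^{n-1}_{\mathbb{C}}$
be any smooth hypersurface of degree $m\geqslant 2$, with equation
$G=0$. Let $X\subset\mathbb{P}^{n}$ be given by
$G(g_{1},\ldots,g_{n})=0$, where the $g_{i}$ are general forms of
degree $a$. Then $d=am$, and $X$ has $a^{n}$ ordinary points of
multiplicity $m$, so that $\sum m_{P}^{n}=d^{n}$. The forms
$g_{i}$ define a morphism $\widetilde{M}\to\mathbb{P}^{n-1}$, and
$\widetilde{X}$ is the preimage of $S$. Thus $\widetilde{X}$ is
semiample of Iitaka dimension $n-1$.

If $m\geqslant n$, then $h^{n-2,0}(\widetilde{X})\geqslant
h^{n-2,0}(S)>0$. So $H^{n-2}(\widetilde{X})$ is not spanned by
$H^{n-2}(\widetilde{M})$ and classes supported on divisors.
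Moreover, each exceptional divisor of $\widetilde{X}$ is a section
of $\widetilde{X}\to S$. Hence Theorem~\ref{theorem:fivefold} with
a non-strict inequality would imply the Hodge conjecture for all
smooth hypersurfaces in $\mathbb{P}^{5}$.
\end{example}

Let $V$ be a double cover of $\mathbb{P}^{n-1}$ branched over a
nodal hypersurface of degree $2r$, where $\mathrm{char}\,\Bbbk\ne
2$, and let $\widetilde{V}$ be the blow up of its nodes.

\begin{theorem}
\label{theorem:double} Suppose that $|\mathrm{Sing}(V)|<r^{n-1}$.
If $n=6$ and $\Bbbk=\mathbb{C}$, then the Hodge conjecture holds
for $\widetilde{V}$. If $n=4$, then the even cohomology of
$\widetilde{V}$ is spanned by algebraic classes.
\end{theorem}

\begin{proof}
The variety $V$ is a divisor in the total space of
$\mathcal{O}_{\mathbb{P}^{n-1}}(r)$, which we complete to a
$\mathbb{P}^{1}$-bundle. Its normal bundle is the pull back of
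$\mathcal{O}_{\mathbb{P}^{n-1}}(2r)$. So $V$ is nef, and
$V^{n}=2^{n}r^{n-1}>2^{n}|\mathrm{Sing}(V)|$. Counting conditions
as above, we see that $\widetilde{V}$ is big in the blow up of the
bundle at the nodes. The cohomology of this blow up is spanned by
algebraic classes, and Corollary~\ref{corollary:cycles} applies.
\end{proof}

In higher dimensions one also has to bound the dimension of the
augmented base locus. We do this in Section~\ref{section:extra}
and obtain the following.

\begin{theorem}
\label{theorem:odd} Let $X\subset M$ be as above, with $n=2s$.
\begin{itemize}
\item If $\Bbbk=\mathbb{C}$, $s\geqslant 3$ and $3\sum
m_{P}^{s+3}\leqslant d^{s+3}$, then the Hodge conjecture holds for
$\widetilde{X}$.
\item If $d$ is invertible in $\Bbbk$ and $3\sum
m_{P}^{s+2}\leqslant d^{s+2}$, then the even cohomology of
$\widetilde{X}$ is spanned by algebraic classes.
\end{itemize}
\end{theorem}

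We do not settle the question for all nodal hypersurfaces. The
method gives nothing when $\widetilde{X}$ is not big.

\section{Main result.}
\label{section:main}

Here we prove Theorem~\ref{theorem:main}. Suppose that $D$ is big,
and put $B=\mathbf{B}_{+}(D)$ and $W=Y\setminus D$. The classical
proof of the Lefschetz theorem uses that $W$ is affine. We use
instead a morphism from $W$ to an affine space that is affine away
from the origin.

\begin{lemma}
\label{lemma:not-contained} The divisor $D$ is not contained in
$B$.
\end{lemma}

\begin{proof}
Write $D\sim_{\mathbb{Q}}A+aD+F$, where $A$ is ample, $a\geqslant
0$, and $F$ is effective with $D\not\subseteq\mathrm{Supp}(F)$.
Intersecting $(1-a)D\sim_{\mathbb{Q}}A+F$ with $A^{n-1}$, we get
$a<1$. Dividing by $1-a$, we see that
$B\subseteq\mathrm{Supp}(F)$.
\end{proof}

\begin{lemma}
\label{lemma:sections} There are an integer $e>0$ and sections
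$h_{1},\ldots,h_{\nu}\in H^{0}(Y,\mathcal{O}_{Y}(eD))$ whose
common zero set is $B$, such that each set $W\cap\{h_{a}\ne 0\}$
is affine.
\end{lemma}

\begin{proof}
Choose finitely many decompositions
$D\sim_{\mathbb{Q}}A_{b}+F_{b}$, with $A_{b}$ ample and $F_{b}$
effective, such that $B=\bigcap_{b}\mathrm{Supp}(F_{b})$. Take $e$
such that $eA_{b}$ is very ample, $eF_{b}$ is integral, and
$eD\sim eA_{b}+eF_{b}$ for all $b$. For every $b$, multiply the
equation of $eF_{b}$ by the elements of a basis of
$H^{0}(Y,\mathcal{O}_{Y}(eA_{b}))$. The sections so obtained have
common zero set $B$. Each set $W\cap\{h_{a}\ne 0\}$ is obtained
from the complement of a very ample divisor by removing an
effective Cartier divisor, so it is affine.
\end{proof}

Let $f$ be a section of $\mathcal{O}_{Y}(D)$ that defines $D$.
Consider the morphism
$$
\phi=\Big(\frac{h_{1}}{f^{e}},\ldots,\frac{h_{\nu}}{f^{e}}\Big)\colon W\longrightarrow\mathbb{A}^{\nu},
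$$
and let $z_{1},\ldots,z_{\nu}$ be the coordinates on
$\mathbb{A}^{\nu}$.

Recall that a bounded constructible complex $\mathcal{F}$ is
semiperverse if $\dim\mathrm{Supp}\,\mathcal{H}^{q}(\mathcal{F})\leqslant
-q$ for all $q$. We need Artin's vanishing theorem in the
following form (see \cite[4.1.1]{BBD}).

\begin{theorem}
\label{theorem:Artin} The derived direct image of a semiperverse
complex under an affine morphism is semiperverse. In particular, a
semiperverse complex on an affine variety has no cohomology in
positive degrees.
\end{theorem}

Put $\mathcal{C}=R\phi_{*}\Lambda$, and let $\mathcal{C}_{0}$ be
its stalk at the origin. The next lemma is an algebraic form of
the theorem of Andreotti and Narasimhan on Runge pairs
\cite{AnNa62}.

\begin{lemma}
\label{lemma:stalk} The map
$H^{q}(W)=H^{q}(\mathbb{A}^{\nu},\mathcal{C})\to
H^{q}(\mathcal{C}_{0})$ is injective for $q>n$.
\end{lemma}

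\begin{proof}
Let $v\colon\mathbb{A}^{\nu}\setminus\{0\}\to\mathbb{A}^{\nu}$ be
the inclusion. The affine open sets $\{z_{a}\ne 0\}$ cover
$\mathbb{A}^{\nu}\setminus\{0\}$, and their preimages in $W$ are
affine by Lemma~\ref{lemma:sections}. Thus $\phi$ is affine over
$\mathbb{A}^{\nu}\setminus\{0\}$. Since $\Lambda[n]$ is
semiperverse on $W$, the complex $v^{*}\mathcal{C}[n]$ is
semiperverse by Theorem~\ref{theorem:Artin}.

Extension by zero does not change the dimensions of supports, so
$v_{!}v^{*}\mathcal{C}[n]$ is semiperverse on $\mathbb{A}^{\nu}$.
Applying Theorem~\ref{theorem:Artin} again, we get
$H^{q}(\mathbb{A}^{\nu},v_{!}v^{*}\mathcal{C})=0$ for $q>n$. The
claim now follows from the exact sequence
$$
H^{q}\big(\mathbb{A}^{\nu},v_{!}v^{*}\mathcal{C}\big)\longrightarrow H^{q}\big(\mathbb{A}^{\nu},\mathcal{C}\big)\longrightarrow H^{q}\big(\mathcal{C}_{0}\big).
$$
\end{proof}

The morphism $\phi$ need not be proper, so $\mathcal{C}_{0}$ need
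not compute the cohomology of the fiber $\phi^{-1}(0)=B\setminus
D$. Nevertheless, it is controlled by $B$. Let $j\colon W\to Y$ be
the inclusion, and put $\mathcal{K}=Rj_{*}\Lambda$.

\begin{proposition}
\label{proposition:injective} The restriction map
$H^{q}(Y,\mathcal{K})\to H^{q}(B,\mathcal{K}\vert_{B})$ is
injective for $q>n$.
\end{proposition}

\begin{proof}
Let $\Gamma\subset Y\times\mathbb{A}^{\nu}$ be the closed subset
given by the equations
$$
h_{a}=z_{a}f^{e},\qquad a=1,\ldots,\nu,
$$
and let $p\colon\Gamma\to Y$ and
$g\colon\Gamma\to\mathbb{A}^{\nu}$ be the projections. Then $g$ is
proper, and its fiber over the origin is $\Gamma_{0}=B\times\{0\}$.
The open set $p^{-1}(W)$ is the graph of $\phi$. So we have an open
embedding $j^{\prime}\colon W\to\Gamma$ with $p\circ j^{\prime}=j$
and $g\circ j^{\prime}=\phi$. Put
$\mathcal{K}^{\prime}=Rj^{\prime}_{*}\Lambda$. Then
$Rp_{*}\mathcal{K}^{\prime}=\mathcal{K}$ and
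$Rg_{*}\mathcal{K}^{\prime}=\mathcal{C}$.

Pulling back by $p$ and applying the adjunction morphism
$p^{*}\mathcal{K}\to\mathcal{K}^{\prime}$, we obtain a commutative
diagram
$$
\begin{CD}
H^{q}(Y,\mathcal{K}) @>>> H^{q}(\Gamma,\mathcal{K}^{\prime})\\
@VVV @VVV\\
H^{q}(B,\mathcal{K}\vert_{B}) @>>> H^{q}(\Gamma_{0},\mathcal{K}^{\prime}\vert_{\Gamma_{0}})
\end{CD}
$$
whose vertical arrows are restrictions. The top arrow is the
identity map of $H^{q}(W)$. By proper base change for $g$, the
right arrow is the map of Lemma~\ref{lemma:stalk}, which is
injective for $q>n$. Hence the left arrow is injective too.
\end{proof}

Put $U=Y\setminus B$ and $D^{\circ}=D\setminus B$. Let $u\colon
U\to Y$ and $\iota\colon D\to Y$ be the inclusions. Since $D$ and
$Y$ are smooth, purity gives a distinguished triangle
$$
\iota_{*}\Lambda[-2]\longrightarrow\Lambda\longrightarrow\mathcal{K}\longrightarrow\iota_{*}\Lambda[-1].
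$$
Applying the morphism of functors $u_{!}u^{*}\to\mathrm{id}$ to it,
we get a commutative diagram with exact rows
\begin{equation}
\label{equation:ladder}
\begin{CD}
H^{q}_{c}(U) @>>> H^{q}(Y,u_{!}u^{*}\mathcal{K}) @>>> H^{q-1}_{c}(D^{\circ}) @>{\gamma}>> H^{q+1}_{c}(U)\\
@V{\rho}VV @V{\sigma}VV @V{\tau}VV @VVV\\
H^{q}(Y) @>>> H^{q}(Y,\mathcal{K}) @>>> H^{q-1}(D) @>{\iota_{*}}>> H^{q+1}(Y)
\end{CD}
\end{equation}
in which $\gamma$ and $\iota_{*}$ are Gysin maps. The image of
$\sigma$ restricts to zero on $B$. So $\sigma=0$ for $q>n$ by
Proposition~\ref{proposition:injective}.

\begin{lemma}
\label{lemma:extension} Suppose that $i\leqslant n-2$ and
$\alpha\in H^{i}(D)$. Then $\alpha\vert_{D^{\circ}}$ lies in the
image of the restriction map $H^{i}(U)\to H^{i}(D^{\circ})$.
\end{lemma}

\begin{proof}
Put $q=2n-1-i$. Then $q>n$, so $\sigma=0$, and the
diagram~\eqref{equation:ladder} shows that $\tau$ vanishes on
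$\ker\gamma$. Under Poincar\'e duality, the map $\tau$ is the
transpose of the restriction $H^{i}(D)\to H^{i}(D^{\circ})$, and
$\gamma$ is the transpose of the restriction $H^{i}(U)\to
H^{i}(D^{\circ})$. Thus $\alpha\vert_{D^{\circ}}$ is orthogonal to
$\ker\gamma$, and the orthogonal of $\ker\gamma$ is the image of
$H^{i}(U)$.
\end{proof}

To pass from $U$ to $Y$ we use weights. For $\Lambda=\mathbb{Q}$
these are the weights of mixed Hodge structures \cite{De74}. For
$\Lambda=\mathbb{Q}_{\ell}$, we descend $Y$, $D$ and $B$ to a
finitely generated subring of $\Bbbk$ containing $1/\ell$. After
localizing this ring, the groups and maps used below come from
lisse sheaves whose formation commutes with base change. The
weights are then those of the Frobenius at a closed point
\cite{De80}. In both settings, the $q$-th cohomology of a proper
scheme has weights at most $q$, and it is pure of weight $q$ if
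the scheme is also smooth.

\begin{lemma}
\label{lemma:weights} Suppose that $i\leqslant n-2$ and $\alpha\in
H^{i}(D)$. Then there is $\beta\in H^{i}(Y)$ such that
$\alpha-\beta\vert_{D}$ vanishes on $D^{\circ}$.
\end{lemma}

\begin{proof}
Consider the exact sequence
$$
H^{i}(Y)\longrightarrow H^{i}(U)\longrightarrow H^{i+1}_{B}(Y).
$$
The last group is dual to $H^{2n-i-1}(B)(n)$. Since $B$ is proper,
the weights of $H^{i+1}_{B}(Y)$ are at least $i+1$. So the same is
true of the cokernel of $H^{i}(Y)\to H^{i}(U)$.

Let $Q$ be the cokernel of $H^{i}(Y)\to H^{i}(D^{\circ})$. By the
above, the image of $H^{i}(U)$ in $Q$ has weights at least $i+1$.
By Lemma~\ref{lemma:extension}, it contains the image of
$H^{i}(D)$ in $Q$, which is pure of weight $i$. Therefore the
latter image is zero.
\end{proof}

\begin{lemma}
\label{lemma:kernel} Suppose that $i\leqslant n-1$, and that
$\beta\in H^{i}(Y)$ vanishes on $D$. Then $\beta$ vanishes on $U$.
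\end{lemma}

\begin{proof}
Put $q=2n-i$. Then $q>n$, so $\sigma=0$. By the
diagram~\eqref{equation:ladder}, the image of $\rho$ lies in the
kernel of $H^{q}(Y)\to H^{q}(Y,\mathcal{K})$, which is
$\iota_{*}H^{q-2}(D)$. The class $\beta$ is orthogonal to
$\iota_{*}H^{q-2}(D)$ by the projection formula. Hence
$\beta\vert_{U}$ is orthogonal to $H^{q}_{c}(U)$, and it is zero by
Poincar\'e duality.
\end{proof}

Lemmas~\ref{lemma:not-contained}, \ref{lemma:weights} and
\ref{lemma:kernel} together prove Theorem~\ref{theorem:main}.

\section{Auxiliary result.}
\label{section:extra}

It remains to prove Theorem~\ref{theorem:odd}. We return to the
notation $X\subset M\subseteq\mathbb{P}^{N}$ of
Section~\ref{section:intro}. Let $H$ be the hyperplane class. Let
$E_{P}\subset\widetilde{M}$ be the exceptional divisor over
$P\in\Sigma$, and put $Q_{P}=E_{P}\cap\widetilde{X}$. Then $Q_{P}$
is a smooth hypersurface in $E_{P}\cong\mathbb{P}^{n-1}$. Put
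$B=\mathbf{B}_{+}(\widetilde{X})$, with the convention that
$B=\widetilde{M}$ if $\widetilde{X}$ is not big.

\begin{proposition}
\label{proposition:dimension} Let $c$ be an integer with
$n/2+1<c\leqslant n$. Suppose that $d$ is invertible in $\Bbbk$
and $3\sum m_{P}^{c}\leqslant d^{c}$. Then $\widetilde{X}$ is big,
and $\dim(X\cap\pi(B))\leqslant c-2$.
\end{proposition}

As in \cite{Ch09}, the hypersurfaces that we need will be cones
over hypersurfaces in the target of a general projection.

\begin{lemma}
\label{lemma:form} Let $h$ be a form of degree $t>0$ on
$\mathbb{P}^{N}$ that cuts out a divisor $T$ on $M$. Suppose that
$\mathrm{mult}_{P}(T)>tm_{P}/d$ for all $P\in\Sigma$. Then
$\widetilde{X}$ is big, and $\pi(B)\subseteq\mathrm{Supp}(T)$.
\end{lemma}

\begin{proof}
We have $\widetilde{X}\sim d\pi^{*}H-\sum m_{P}E_{P}$. Take
rational numbers $0<\eta\ll\epsilon\ll 1$, and put
$$
A=\epsilon d\,\pi^{*}H-\eta\sum_{P\in\Sigma}E_{P},\qquad F=\frac{(1-\epsilon)d}{t}\,\pi^{*}T-\sum_{P\in\Sigma}\big(m_{P}-\eta\big)E_{P}.
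$$
Then $\widetilde{X}\sim_{\mathbb{Q}}A+F$, the divisor $A$ is
ample, and $F$ is effective with support in $\pi^{-1}(T)$.
\end{proof}

\begin{lemma}
\label{lemma:projection} Suppose that $1\leqslant c\leqslant n$
and $\sum m_{P}^{c}<d^{c}$. Then $\dim\pi(B)\leqslant c-1$. In
particular, $\widetilde{X}$ is big.
\end{lemma}

\begin{proof}
Let $Z\subseteq M$ be a subvariety of dimension at least $c$. A
general linear projection
$\psi\colon\mathbb{P}^{N}\dashrightarrow\mathbb{P}^{c}$ is defined
at the points of $\Sigma$ and maps $Z$ dominantly. The forms of
degree $t$ on $\mathbb{P}^{c}$ with multiplicity greater than
$tm_{P}/d$ at each point $\psi(P)$ form a space of dimension at
least
$$
\Big(1-\sum_{P\in\Sigma}\frac{m_{P}^{c}}{d^{c}}\Big)\frac{t^{c}}{c!}+O\big(t^{c-1}\big).
$$
For $t\gg 0$ this space contains a non-zero form. Its pull back by
$\psi$ does not vanish identically on $Z$, and it satisfies the
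hypothesis of Lemma~\ref{lemma:form}. So $Z\not\subseteq\pi(B)$.
\end{proof}

\begin{lemma}
\label{lemma:degree} Suppose that $d$ is invertible in $\Bbbk$.
Let $Z\subseteq X$ be a subvariety with $\dim Z>n/2$. Then $d$
divides $\deg Z$.
\end{lemma}

\begin{proof}
Let $Z^{\prime}\subseteq X^{\prime}\subset M^{\prime}$ be the
sections of $Z\subseteq X\subset M$ by a general hyperplane. Then
$X^{\prime}$ is a smooth ample divisor of dimension $n-2$ in the
smooth variety $M^{\prime}$. The codimension $q=n-1-\dim Z$ of
$Z^{\prime}$ in $X^{\prime}$ satisfies $2q<n-2$.

Let $\ell$ be a prime dividing $d$. By the usual Lefschetz theorem
with integral coefficients, the class of $Z^{\prime}$ in
$H^{2q}(X^{\prime},\mathbb{Z}_{\ell})$ is the restriction of a
class $\beta\in H^{2q}(M^{\prime},\mathbb{Z}_{\ell})$. Then
$$
\deg Z=\int_{X^{\prime}}\beta\cdot H^{n-2-q}=d\int_{M^{\prime}}\beta\cdot H^{n-1-q}\in d\,\mathbb{Z}_{\ell}.
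$$
Since this holds for every prime $\ell$ dividing $d$, the claim
follows.
\end{proof}

To gain one more dimension, we differentiate an auxiliary form
until it stops vanishing on a given subvariety. This device is
standard in the study of Seshadri constants (see \cite{EKL95}).

\begin{proof}[Proof of Proposition~\ref{proposition:dimension}]
By Lemma~\ref{lemma:projection}, the divisor $\widetilde{X}$ is
big and $\dim\pi(B)\leqslant c-1$. Suppose that $X\cap\pi(B)$ has
an irreducible component $Z$ of dimension $c-1$. Since $c-1>n/2$,
we have $\deg Z\geqslant d$ by Lemma~\ref{lemma:degree}. A general
linear projection
$\psi\colon\mathbb{P}^{N}\dashrightarrow\mathbb{P}^{c}$ is defined
on $Z\cup\Sigma$, and it maps $Z$ birationally onto a hypersurface
$\bar{Z}$ of the same degree. Let $G=0$ be the equation of
$\bar{Z}$.

Let $k\gg 0$, and put $t=cdk$. Let $L$ be the space of forms of
degree $t$ on $\mathbb{P}^{c}$ with multiplicity at least
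$(cm_{P}+1)k$ at each point $\psi(P)$. Since $m_{P}\geqslant 2$,
we have
$$
\sum_{P\in\Sigma}\big(cm_{P}+1\big)^{c}\leqslant\Big(1+\frac{1}{2c}\Big)^{c}c^{c}\sum_{P\in\Sigma}m_{P}^{c}\leqslant\frac{\exp(1/2)}{3}(cd)^{c}<\frac{3}{5}(cd)^{c}.
$$
Hence $\dim L>\frac{2}{5}\,t^{c}/c!$ for $k\gg 0$. On the other
hand, the space of forms of degree $t$ divisible by $G^{k}$ has
dimension at most
$$
\binom{t-dk+c}{c}=\Big(1-\frac{1}{c}\Big)^{c}\,\frac{t^{c}}{c!}+O\big(t^{c-1}\big),
$$
and $(1-1/c)^{c}<\exp(-1)<2/5$. So there is a form $g\in L$ that
is not divisible by $G^{k}$.

Let $b$ be the multiplicity of $g$ at a general point of
$\bar{Z}$. Then $b<k$, and some Hasse derivative $g^{\prime}$ of
$g$ of order $b$ does not vanish identically on $\bar{Z}$. The
form $g^{\prime}$ has degree $t-b>0$, and for every $P\in\Sigma$
we have
$$
\mathrm{mult}_{\psi(P)}\big(g^{\prime}\big)\geqslant\big(cm_{P}+1\big)k-b>cm_{P}k=\frac{tm_{P}}{d}\geqslant\frac{(t-b)m_{P}}{d}.
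$$
Thus the pull back of $g^{\prime}$ by $\psi$ satisfies the
hypothesis of Lemma~\ref{lemma:form} and does not vanish
identically on $Z$. This contradicts the inclusion
$Z\subseteq\pi(B)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:odd}]
Put $c=s+3$ in the first case and $c=s+2$ in the second. In both
cases $s+1<c\leqslant 2s$, so
Proposition~\ref{proposition:dimension} applies. Hence
$\widetilde{X}$ is big, and $\widetilde{X}\cap B$ is contained in
a closed set
$$
R=\bigcup_{P\in\Sigma}Q_{P}\cup\bigcup_{a}Z_{a},
$$
where the $Z_{a}$ are finitely many subvarieties of
$\widetilde{X}$ of dimension at most $c-2$.

Since $\dim\widetilde{X}=2s-1$, the hard Lefschetz theorem reduces
both assertions to the groups $H^{2j}(\widetilde{X})$ with
$1\leqslant j\leqslant s-1$. By Theorem~\ref{theorem:main}, such a
group is spanned by $H^{2j}(\widetilde{M})$ and the classes
supported on $R$. The group $H^{2j}(\widetilde{M})$ is spanned by
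$\pi^{*}H^{j}$ and the classes $E_{P}^{j}$, because $2j<n$. The
group $H^{2j-2}(Q_{P})$ is spanned by a power of the hyperplane
class, because $2j-2<\dim Q_{P}$.

In the first case, the codimension $c_{a}$ of $Z_{a}$ in
$\widetilde{X}$ is at least $s-2$. Let $\widetilde{Z}_{a}$ be a
resolution of $Z_{a}$. By \cite[8.2.8]{De74}, we have a surjection
of polarizable Hodge structures
$$
H^{2j}\big(\widetilde{M}\big)\oplus\bigoplus_{P\in\Sigma}H^{2j-2}\big(Q_{P}\big)(-1)\oplus\bigoplus_{a}H^{2j-2c_{a}}\big(\widetilde{Z}_{a}\big)(-c_{a})\longrightarrow H^{2j}\big(\widetilde{X}\big).
$$
Every Hodge class on the right lifts to a Hodge class on the left.
Since $2j-2c_{a}\leqslant 2$, all Hodge classes on the left are
algebraic. This proves the first assertion.

In the second case, we have $\dim Z_{a}\leqslant s$. Put
$w=2s-1-j$, so that $w\geqslant s$. The classes in
$H^{2j}(\widetilde{X})$ supported on $R$ form the image of the
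Borel--Moore homology group $H_{2w}(R)$. There is an exact
sequence
$$
\bigoplus_{P\in\Sigma}H_{2w}\big(Q_{P}\big)\longrightarrow H_{2w}\big(R\big)\longrightarrow H_{2w}\Big(R\setminus\bigcup_{P\in\Sigma}Q_{P}\Big).
$$
Here $H_{2w}(Q_{P})\cong H^{2j-2}(Q_{P})$ is spanned by an
algebraic class. The set $R\setminus\bigcup Q_{P}$ has dimension
at most $w$. So the last group is spanned by the classes of its
$w$-dimensional components, and these lift to the classes of their
closures. Hence $H_{2w}(R)$ is spanned by algebraic classes, which
proves the second assertion.
\end{proof}

\end{document}
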